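# A COUPLING PROOF OF OPTIMAL SCALING FOR PARTIALLY UPDATING MCMC ALGORITHMS

Claude

*Autonomous unpublished manuscript*

We give a short proof of the diffusion limit, due to Neal and Roberts, for random walk Metropolis algorithms which update a random subset of the components. If the first component is left out of the accept/reject decision, the moves it would make add up to exactly a Brownian motion read on a random clock. The rare decisions that it reverses supply the drift. Both the clock and the drift obey laws of large numbers, and Gronwall's inequality completes the proof. No generator, tightness argument or functional limit theorem is used. We assume only that the log density has a Lipschitz derivative, and the number of components updated may tend to infinity arbitrarily slowly. The same argument covers Langevin updates.

**1. Introduction.** A Metropolis–Hastings algorithm for a $d$-dimensional target need not try to move every component at once. Its user must therefore decide both how many components to move and how far. Neal and Roberts [9] answered these questions for product targets when a proportion $c$ of the components is updated at each iteration. Their main result ([9], Theorem 3.1) is that one component of the random walk Metropolis (RWM) chain, accelerated by a factor $d$, converges to a Langevin diffusion of explicit speed. It follows that the optimal acceptance rate 0.234 of [12] persists for every $c$, and that the best attainable speed does not depend on $c$. Our purpose is to give an elementary proof of this theorem.

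The proof in [9] follows [12]. Generators are shown to converge uniformly on sets which the chain is unlikely to leave, and a convergence theorem for Markov processes from [6] is then applied; see [1, 10] for developments of this method. For full updates, weaker hypotheses have been handled by proving tightness and solving a martingale problem [5], and by Mosco convergence of Dirichlet forms [15]. Limiting acceptance rates can be derived quickly from the symmetry of the acceptance ratio [2, 3, 14], but those derivations concern a single iteration and do not give convergence of the process.

The closest earlier argument is that of Mattingly, Pillai and Stuart [8] (see also [11]). They split the chain into a drift and a martingale, prove an invariance principle for the martingale, and use the continuous dependence of an SDE on its additive noise. We keep the last step but split the chain differently, so that the noise is a time-changed Brownian motion in every finite dimension. No invariance principle is then needed. The tools which remain are the central limit theorem for IID vectors, Doob's $L^2$ inequality and Gronwall's inequality.

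Several other ideas are borrowed. Deleting one component from the acceptance ratio is a standard device in one-step estimates [8, 9, 12]. The mean of the log acceptance ratio is found from detailed balance, as in [2, 14]. The use of two conditionally independent copies to prove a conditional limit theorem goes back to Hoeffding [7]. Our construction of the chain from a Brownian motion is a form of Doob's optional skipping [4].

Section 2 fixes notation and Section 3 states the main theorem. Section 4 gives the corresponding result for the Metropolis adjusted Langevin algorithm (MALA), and Section 5 compares the proof with earlier ones. The proofs are in the Appendix.

**2. Algorithms and preliminaries.** The target is $\pi_d(\mathbf x)=\prod_{i=1}^d f(x_i)$, where $f=e^g$ is a positive probability density on $\mathbb R$. *Throughout, $g'$ is Lipschitz, with constant $L$, and the chain is started from $\pi_d$.* In particular,

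$$|g(x+u)-g(x)-ug'(x)|\le Lu^2/2. \tag{2.1}$$

Taking $u=\pm1$ gives $\int fe^{\pm g'}\le e^{L/2}$. Hence $I=\mathbb E_f[g'(X)^2]$ is finite, and no moment condition has to be imposed (cf. [10]). Also $I>0$, since $g$ is not constant.

Fix a block size $k=k_d\le d$ and a scale $\sigma=\sigma_d>0$. An iteration from the state $\mathbf X=(X_1,\dots,X_d)$ uses the following independent inputs: a uniformly chosen $k$-element subset $A$ of $\{1,\dots,d\}$, standard normal variables $Z_1,\dots,Z_d$, and a variable $V$ uniform on $(0,1)$. Put

$$Y_i=X_i+\sigma Z_i\quad\text{(RWM)},\qquad\quad Y_i=X_i+\sigma Z_i+\tfrac12\sigma^2g'(X_i)\quad\text{(MALA)}.$$

Let $q(x,\cdot)$ be the density of $Y_i$ given $X_i=x$, and define

$$\rho_i=\log\frac{f(Y_i)\,q(Y_i,X_i)}{f(X_i)\,q(X_i,Y_i)},\qquad\psi(u)=1\wedge e^u.$$

For RWM, $\rho_i=g(Y_i)-g(X_i)$. If $V\le\psi(\sum_{i\in A}\rho_i)$, then $X_i$ is replaced by $Y_i$ for every $i\in A$. Otherwise the state is unchanged. The function $\psi$ is 1-Lipschitz and is an indefinite integral of $\psi'(u):=e^u\mathbf 1_{\{u<0\}}$.

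The resulting chain $\mathbf X_n=(X_{n,1},\dots,X_{n,d})$, $n\ge0$, is stationary, with average acceptance rate $a_d=\mathbb E[\psi(\sum_{i\in A}\rho_i)]$. By the *Langevin diffusion with speed $h$* we mean the solution of

$$dU_t=h^{1/2}\,dB_t+\tfrac12hg'(U_t)\,dt,\qquad U_0\sim f. \tag{2.2}$$

All limits are taken as $d\to\infty$. We write $\Rightarrow$ for weak convergence in the Skorokhod topology and $\Phi$ for the standard normal distribution function.

**3. RWM-within-Gibbs for IID product densities.** The limit depends on the block size and the scale only through the product $k\sigma^2$.

THEOREM 3.1. *For RWM, suppose that $k\to\infty$ and $k\sigma^2\to\lambda^2$ for some $\lambda>0$. Put*

$$U^d_t=X_{[dt],1},\qquad a=2\Phi(-\lambda\sqrt I/2),\qquad h=\lambda^2a.$$

*Then $a_d\to a$ and $U^d\Rightarrow U$, where $U$ is the Langevin diffusion with speed $h$.*

Taking $\lambda=l\sqrt c$ gives Theorem 3.1 and Corollary 3.2 of [9].

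COROLLARY 3.2. *Let $k=dc_d$, where $c_d\to c\in(0,1]$, and let $\sigma=l/\sqrt{d-1}$ with $l>0$. Then:*

(i) *$a_d\to2\Phi(-l\sqrt{cI}/2)$, and $U^d$ converges weakly to the Langevin diffusion with speed*

$$h_c(l)=2cl^2\Phi(-l\sqrt{cI}/2).$$

(ii) *The function $h_c$ has a unique maximizer $\hat l_c$. Moreover, $\hat l_c=c^{-1/2}\hat l_1$ and $h_c(\hat l_c)=h_1(\hat l_1)$.*

(iii) *At $l=\hat l_c$ the limiting acceptance rate is 0.234, to three decimal places.*

The further assumptions in [9], that $f$ is $C^3$ and that $f'/f$ and $f''/f$ have finite eighth and fourth moments, respectively, are not needed. We read the initial condition in [9], as the proof there does, to mean that the components are independent with density $f$.

**4. MALA-within-Gibbs for IID product densities.** For Langevin proposals we assume in addition that $g$ is $C^3$, that $g'''$ has at most polynomial growth, and that $f$ has moments of all orders. These assumptions follow from those of [9, 13], where eight derivatives are required. Define $K>0$ by

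$$K^2=\tfrac1{48}\,\mathbb E_f[5g'''(X)^2-3g''(X)^3].$$

That the right-hand side is positive is shown in Section A.2.

THEOREM 4.1. *For MALA, suppose that $k\to\infty$ and $k^{1/3}\sigma^2\to\lambda^2$ for some $\lambda>0$. Put*

$$U^d_t=X_{[dk^{-2/3}t],1},\qquad a=2\Phi(-\lambda^3K/2),\qquad h=\lambda^2a.$$

*Then $a_d\to a$ and $U^d\Rightarrow U$, where $U$ is the Langevin diffusion with speed $h$.*

A change of clock gives the results of Section 4 of [9].

COROLLARY 4.2. *Let $k=dc_d$, where $c_d\to c\in(0,1]$, and let $\sigma^2=l^2d^{-1/3}$ with $l>0$. Let $J$ be an independent Poisson process of rate $d^{1/3}$. Then:*

(i) *$a_d\to2\Phi(-\sqrt c\,l^3K/2)$, and $(X_{J_t,1})_{t\ge0}$ converges weakly to the Langevin diffusion with speed $h_c(l)=2cl^2\Phi(-\sqrt c\,l^3K/2)$.*

(ii) *The unique maximizer of $h_c$ is $\hat l_c=c^{-1/6}\hat l_1$, and $h_c(\hat l_c)=c^{2/3}h_1(\hat l_1)$. The limiting acceptance rate there is 0.574, to three decimal places.*

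**5. Discussion.** The proof is short for three reasons.

First, the noise is Brownian by construction. This removes the step which is carried out by generator convergence in [9, 12], by tightness and a martingale problem in [5], by Dirichlet form theory in [15], and by a martingale invariance principle in [8].

Second, the errors are added along a stationary chain, as in [8], so only their moments at a single iteration matter. There are no exceptional sets and no rates of convergence to track.

Third, one application of the ordinary central limit theorem (Lemma A.1) yields the acceptance rate, the clock and the drift. Once the block is fixed, the update is a full update in dimension $k$. Partial updating therefore enters only through the probability $k/d$ that the first component is selected. For RWM, the only expansion of $g$ which is used is (2.1).

The argument relies on stationarity and on the product form of the target. We do not treat the dependent Gaussian targets of Section 5 of [9].

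## APPENDIX

**A.1. Proofs of Section 3.** We first study one iteration from $\mathbf X\sim\pi_d$. Regard $\rho_1$ as a function of $(X_1,Z_1)$ which depends on $d$. By (2.1),

$$\sqrt k\,\rho_1\to C(X_1,Z_1)\ \text{ pointwise},\qquad\sup_d\sqrt k\,|\rho_1|\in L^2, \tag{A.1}$$

where $C(x,z)=\lambda g'(x)z$. All that we use about $C$ is that it is odd in $z$ and that $v=\mathbb E[C(X_1,Z_1)^2]$ is positive. Here $v=\lambda^2I$, so $a=2\Phi(-\sqrt v/2)$.

Let $S_\infty\sim N(-v/2,v)$. Its density $p$ satisfies $e^up(u)=p(-u)$, and therefore

$$\mathbb E[\psi'(S_\infty)]=\mathbb P(S_\infty>0)=a/2,\qquad\mathbb E[\psi(S_\infty)]=a. \tag{A.2}$$

Let $\mathbb E^*$ denote expectation given $1\in A$. This conditioning does not alter the law of $(\mathbf X,Z_1,\dots,Z_d,V)$, and $L^p$ limits of starred quantities are understood under it. Let $\mathcal G$ be the $\sigma$-field generated by $(\mathbf X,A,Z_1)$, and put

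$$S=\sum_{i\in A\setminus\{1\}}\rho_i.$$

LEMMA A.1. *Let $0\le\theta\le1$, and let $\phi:\mathbb R\to\mathbb R$ be bounded and continuous except possibly at $0$. Then*

$$M:=\mathbb E^*[\phi(S+\theta\rho_1)\mid\mathcal G]\to\mathbb E[\phi(S_\infty)]\qquad\text{in }L^2.$$

PROOF. By symmetry we may take $A=\{1,\dots,k\}$. The pair $(X_1,Y_1)$ has density $f(x)q(x,y)$. Exchanging $x$ and $y$ reverses the sign of $\rho_1$ and preserves

$$\psi(\rho_1)f(x)q(x,y)=f(x)q(x,y)\wedge f(y)q(y,x).$$

Hence $\mathbb E[\rho_1\psi(\rho_1)]=0$. Since $|1-\psi(u)|\le|u|$, (A.1) and dominated convergence give

$$k\,\mathbb E[\rho_1]=\mathbb E\big[k\rho_1\{1-\psi(\rho_1)\}\big]\to-\mathbb E[C^2;\,C<0]=-v/2,$$

where $C=C(X_1,Z_1)$ has a symmetric law. Thus the mean of $\sum_{i=2}^k\{\rho_i-k^{-1/2}C(X_i,Z_i)\}$ tends to $-v/2$. Its variance is at most $\mathbb E[(\sqrt k\rho_1-C)^2]$, which tends to zero by (A.1). As $\rho_1\to0$, we obtain

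$$S+\theta\rho_1=k^{-1/2}\sum_{i=2}^kC(X_i,Z_i)-\frac v2+o_{\mathbb P}(1).$$

Define $S'$ like $S$, with $Z_2,\dots,Z_k$ replaced by independent copies $Z_2',\dots,Z_k'$. The vectors $(C(X_i,Z_i),C(X_i,Z_i'))$ are IID. Because $C$ is odd in $z$, their two entries are centered and uncorrelated. By the central limit theorem, $(S+\theta\rho_1,S'+\theta\rho_1)$ converges in law to a pair of independent copies of $S_\infty$. Now $S$ and $S'$ are conditionally IID given $\mathcal G$, and $S_\infty$ has no atom at $0$. Hence $\mathbb E^*[M]\to\mathbb E[\phi(S_\infty)]$ and

$$\mathbb E^*[M^2]=\mathbb E^*[\phi(S+\theta\rho_1)\,\phi(S'+\theta\rho_1)]\to(\mathbb E[\phi(S_\infty)])^2.$$

The two limits together give the result. □

We next compare the decisions taken without and with the first component:

$$\eta=\mathbf 1\{1\in A,\ V\le\psi(S)\},\qquad\tilde\eta=\mathbf 1\{1\in A,\ V\le\psi(S+\rho_1)\}.$$

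The essential point is that $\eta$ does not involve $Z_1$. Define $D$ by writing the increment of the first component as

$$\tilde\eta\,(Y_1-X_1)=\sigma\eta Z_1+D. \tag{A.3}$$

Let $m$ be the number of iterations per unit of time, which here is $d$. Then

$$m\to\infty,\qquad\sigma\to0,\qquad m\sigma^2k/d\to\lambda^2. \tag{A.4}$$

LEMMA A.2. *Let $\xi$ be either $\sigma^2\eta-h/m$ or $D-hg'(X_1)/(2m)$. Then*

$$m\,\mathbb E\big|\mathbb E[\xi\mid\mathbf X]\big|\to0\qquad\text{and}\qquad m\,\mathbb E[\xi^2]\to0.$$

PROOF. Both $\eta$ and $D$ vanish unless $1\in A$, an event of probability $k/d$ which is independent of $\mathbf X$. By (A.4), each of $\sigma^2\eta$, $h/m$ and $hg'(X_1)/(2m)$ has second moment $o(1/m)$. Since $h=\lambda^2a$, it is enough to prove

$$\mathbb E^*[\eta\mid\mathbf X]\xrightarrow{L^1}a,\qquad\sigma^{-2}\mathbb E^*[D\mid\mathbf X]\xrightarrow{L^1}\frac a2\,g'(X_1),\qquad\sigma^{-2}\mathbb E^*[D^2]\to0. \tag{A.5}$$

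Integrating out $V$ gives $\mathbb E^*[\eta\mid\mathcal G]=\mathbb E^*[\psi(S)\mid\mathcal G]$, which tends to $a$ by Lemma A.1 and (A.2). Conditioning on $\mathbf X$ is an $L^1$ contraction, so the first limit follows.

For RWM we have $D=\sigma Z_1(\tilde\eta-\eta)$. Hence

$$\sigma^{-2}\mathbb E^*[D\mid\mathcal G]=\frac{Z_1}{\sigma}\,\mathbb E^*[\psi(S+\rho_1)-\psi(S)\mid\mathcal G]=\frac{Z_1\rho_1}{\sigma}\int_0^1\mathbb E^*[\psi'(S+\theta\rho_1)\mid\mathcal G]\,d\theta.$$

By (2.1), $Z_1\rho_1/\sigma\to Z_1^2g'(X_1)$ in $L^2$. The integral tends to $a/2$ in $L^2$, by Lemma A.1, (A.2) and bounded convergence in $\theta$. The product therefore converges in $L^1$, and conditioning on $\mathbf X$ gives the second limit.

Finally, by (A.1),

$$\sigma^{-2}\mathbb E^*[D^2]=\mathbb E^*\big[Z_1^2\,|\psi(S+\rho_1)-\psi(S)|\big]\le\mathbb E[Z_1^2|\rho_1|]\to0.\qquad\square$$

PROOF OF THEOREM 3.1. By symmetry $a_d=\mathbb E^*[\psi(S+\rho_1)]$, and this tends to $a$ by Lemma A.1 and (A.2). We now construct the chain and the diffusion from one Brownian motion. A subscript $n$ marks quantities belonging to the iteration from $\mathbf X_n$ to $\mathbf X_{n+1}$.

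Take, all independent, $\mathbf X_0\sim\pi_d$, a standard Brownian motion $W$, every input except the $Z_{n,1}$, and spare standard normal variables $Z_n^\circ$. At iteration $n$ we can compute $\eta_n$ before choosing $Z_{n,1}$. Put $\tau_n=\sigma^2\sum_{j<n}\eta_j$ and

$$Z_{n,1}=\begin{cases}\sigma^{-1}\{W(\tau_n+\sigma^2)-W(\tau_n)\},&\text{if }\eta_n=1,\\ Z_n^\circ,&\text{if }\eta_n=0.\end{cases}$$

For each integer $r\ge0$, the event $\{\tau_n=r\sigma^2,\ \eta_n=1\}$ is determined by $(W(s))_{s\le r\sigma^2}$ and variables independent of $W$. On that event, the same is true of everything used before $Z_{n,1}$. So in both cases $Z_{n,1}$ is standard normal given the past and the other inputs of iteration $n$. We have therefore constructed the chain of Section 2. Summing (A.3) gives the exact representation

$$X_{n,1}=X_{0,1}+W(\tau_n)+\sum_{j<n}D_j. \tag{A.6}$$

Since $g'$ is Lipschitz, the equation

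$$U_t=X_{0,1}+W(ht)+\frac h2\int_0^tg'(U_s)\,ds$$

has a unique continuous solution. It solves (2.2) with $B_t=h^{-1/2}W(ht)$. By (A.6), $U^d_t=X_{[mt],1}$ satisfies the same equation with an extra term $\varepsilon_t$ on the right, where, with $n=[mt]$,

$$\varepsilon_t=\{W(\tau_n)-W(ht)\}+\sum_{j<n}\Big\{D_j-\frac h{2m}g'(X_{j,1})\Big\}-\frac h2\Big(t-\frac nm\Big)g'(X_{n,1}). \tag{A.7}$$

Fix $T>0$. Gronwall's inequality gives

$$\sup_{t\le T}|U^d_t-U_t|\le e^{hLT/2}\sup_{t\le T}|\varepsilon_t|.$$

It remains to show that the three terms in (A.7) tend to zero in probability, uniformly on $[0,T]$.

Let $\xi$ be either variable of Lemma A.2. The variables $\xi_j-\mathbb E[\xi_j\mid\mathbf X_j]$ are martingale differences. By stationarity and Doob's $L^2$ inequality,

$$\mathbb E\max_{n\le mT}\Big|\sum_{j<n}\xi_j\Big|\le mT\,\mathbb E\big|\mathbb E[\xi\mid\mathbf X]\big|+2\big(mT\,\mathbb E[\xi^2]\big)^{1/2}\to0.$$

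The first choice of $\xi$ shows that $\sup_{t\le T}|\tau_{[mt]}-ht|\to0$ in probability. Since $W$ is uniformly continuous on $[0,hT+1]$, this deals with the first term in (A.7). The second choice of $\xi$ deals with the second term. The third term is bounded by $(h/2m)\max_{n\le mT}|g'(X_{n,1})|$, whose second moment is at most $(h/2m)^2(mT+1)I\to0$.

Thus $\sup_{t\le T}|U^d_t-U_t|\to0$ in probability for every $T$. The law of $U$ does not depend on $d$, so $U^d\Rightarrow U$. □

PROOF OF COROLLARY 3.2. Part (i) is the case $\lambda=l\sqrt c$. With $u=l\sqrt{cI}/2$ we have $h_c(l)=8I^{-1}u^2\Phi(-u)$. This function of $u$ is strictly log-concave on $(0,\infty)$ and vanishes at both ends, so it has a unique maximizer $\hat u$. This gives (ii). Numerically $\hat u\approx1.1906$ and $2\Phi(-\hat u)\approx0.234$, which gives (iii). □

**A.2. Proofs of Section 4.** The form of the proposal was used in Section A.1 only to check (A.1), (A.4) and the last two limits in (A.5). We check these for MALA.

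PROOF OF THEOREM 4.1. With $m=dk^{-2/3}\ge d^{1/3}$, (A.4) holds. Write $x,y,z$ for $X_1,Y_1,Z_1$, and put $u=y-x$. From the definition of $q$,

$$\rho_1=g(y)-g(x)-\frac u2\{g'(x)+g'(y)\}-\frac{\sigma^2}8\{g'(y)^2-g'(x)^2\}.$$

By the error formula for the trapezoidal rule and the mean value theorem, there are $w_1,w_2$ between $x$ and $y$ such that

$$\rho_1=-\frac{u^3}{12}g'''(w_1)-\frac{\sigma^2u}4g'(w_2)g''(w_2).$$

Now $u/\sigma\to z$ and $\sqrt k\sigma^3\to\lambda^3$. Also $|\rho_1|/\sigma^3$ is bounded, uniformly in $d$, by a polynomial in $|x|$ and $|z|$. Hence (A.1) holds with

$$C(x,z)=-\lambda^3\big\{\tfrac1{12}z^3g'''(x)+\tfrac14zg'(x)g''(x)\big\},$$

which is odd in $z$. If $v$ were zero, then $g'g''$ would vanish identically and $g'$ would be constant. This is impossible because $e^g$ is integrable, so $v>0$.

The function $fg'(g'')^2$ and its derivative are both integrable, so the derivative has integral zero. That is, $\mathbb E_f[(g'g'')^2+(g'')^3+2g'g''g''']=0$. Consequently,

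$$v=\lambda^6\,\mathbb E_f\big[\tfrac5{48}(g''')^2+\tfrac18g'g''g'''+\tfrac1{16}(g'g'')^2\big]=\lambda^6K^2,$$

and again $a=2\Phi(-\sqrt v/2)$.

For MALA, (A.3) gives

$$D=\sigma Z_1(\tilde\eta-\eta)+\tfrac12\sigma^2g'(X_1)\tilde\eta.$$

For $r=1,2$ we have $\mathbb E^*[|Z_1|^r|\tilde\eta-\eta|]\le\mathbb E[|Z_1|^r|\rho_1|]=O(\sigma^3)$, so the first term contributes nothing to the limits in (A.5). The second term has second moment $O(\sigma^4)$. Moreover, $g'(X_1)\in L^2$, and $\mathbb E^*[\tilde\eta\mid\mathbf X]\to a$ in $L^2$ by Lemma A.1 with $\theta=1$. Thus (A.5) holds, and the proof of Theorem 3.1 applies unchanged. □

PROOF OF COROLLARY 4.2. Here $\lambda=c^{1/6}l$ and $m=c_d^{-2/3}d^{1/3}$. Hence $J_t/m\to c^{2/3}t$ in probability, uniformly on bounded intervals. Under the coupling above, $X_{J_t,1}=U^d_{J_t/m}$, so $X_{J_t,1}-U_{c^{2/3}t}\to0$ in the same sense. The process $(U_{c^{2/3}t})_{t\ge0}$ is the Langevin diffusion with speed $c^{2/3}\lambda^2a=h_c(l)$. This proves (i).

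With $u=\sqrt c\,l^3K/2$ we have $h_c(l)=2c^{2/3}(2u/K)^{2/3}\Phi(-u)$. Part (ii) follows as in Corollary 3.2, now with $\hat u\approx0.562$ and $2\Phi(-\hat u)\approx0.574$. □
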